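\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ut}{\underline{t}}
\newcommand{\us}{\underline{s}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypo}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{\bf Random walk approximation of BSDEs: a short proof of the $L_2$-rate by doubling the space variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geiss, Labart and Luoto obtained an $L_2$-rate for the random walk approximation of a Markovian BSDE with a Lipschitz generator and a locally H\"older continuous terminal function. We give a short, self-contained proof of their theorem in its original generality. The exact and the discrete solution are compared at two different points of space, in a weighted supremum that is stable under Brownian and random walk averaging. No modulus of continuity of either solution has to be estimated, and second derivatives of the solution are not used.
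\end{abstract}

\noindent{\bf Keywords:} Backward stochastic differential equations, random walk approximation, Skorohod embedding, doubling of variables

\medskip
\noindent{\bf MSC codes:} 65C30, 60H35, 60G50

\section{Introduction}

Fix $T>0$ and a real Brownian motion $B=(B_t)_{t\ge0}$ on a complete probability space $(\Omega,\mathcal F,\PP)$, equipped with the augmented filtration of $B$. This paper concerns the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=g(B_T)+\int_t^T f(s,B_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s,\qquad 0\le t\le T,
\end{equation}
with a Lipschitz generator $f$ and a locally $\alpha$-H\"older function $g$ of polynomial growth. Put $h=T/n$ and $t_k=kh$. Given independent Rademacher variables $\ep_1,\ep_2,\dots$, let $B^n_t=\sqrt h\sum_{i=1}^{[t/h]}\ep_i$. The random walk scheme asks for $(Y^n_{t_k},Z^n_{t_k})$, measurable with respect to $\sigma(\ep_1,\dots,\ep_k)$, such that $Y^n_T=g(B^n_T)$ and
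\begin{equation}\label{scheme}
Y^n_{t_k}=Y^n_{t_{k+1}}+hf(t_{k+1},B^n_{t_k},Y^n_{t_k},Z^n_{t_k})-\sqrt h\,Z^n_{t_k}\ep_{k+1},\qquad 0\le k\le n-1.
\end{equation}
Both processes are taken constant on each interval $[t_k,t_{k+1})$.

Briand, Delyon and M\'emin \cite{BDM} showed that this scheme converges. The first rate is due to Geiss, Labart and Luoto \cite{GLL}. They embed $B^n$ in $B$ and bound the $L_2$-error by a multiple of $h^{\alpha/4}$, with an additional singular factor at $T$ in the case of $Z$. Their proof needs the time regularity of $(Y,Z)$ and a bound on $u_{xx}$, where $u$ solves the associated semilinear heat equation. These are Theorems 5.3 and 5.4 of \cite{GLL}, and they take up a large part of that paper. Forward diffusions with smoother data are treated in \cite{GLL2}.

The work closest to ours is that of Briand, Geiss, Geiss and Labart \cite{BGGL}. For globally H\"older $g$ they obtain the order $h^{\alpha/2}$ in Wasserstein distance by comparing $u$ with the solution $u^n$ of a finite difference equation. They do not need $u_{xx}$, but they first establish H\"older estimates for $u$ and $u_x$, starting from a theorem of Zhang \cite{Zhang} and from a priori estimates for BSDEs. Djehiche, Geiss, Geiss, Labart and Nyk\"anen \cite{DGGLN} extend this method to mean field equations. A bound for $|u(t,x)-u^n(t,y)|$ with $x\ne y$ is one of their conclusions, again reached by way of regularity estimates. For smooth data and more general increments, see \cite{Tanaka}.

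We prove the theorem of \cite{GLL} with no regularity step. Our unknown is the smallest constant $e(t)$ for which
\[
|u(t,x)-u^n(t,y)|+|v(t,x)-v^n(t,y)|\le e(t)\,(1+|x|+|y|)^{p_0+1}\Big(1+\frac{|x-y|}{h^{1/4}}\Big)^{\alpha}
\]
holds for all $x,y$. Here $v$ and $v^n$ are the functions representing $Z$ and $Z^n$, and $p_0$ is the growth exponent of $g$. The weight on the right is submultiplicative, and its moments at $(B_t,B^n_t)$ are bounded uniformly in $n$. As a result $e$ satisfies a closed linear inequality, and evaluating at $(x,y)=(B_t,B^n_t)$ gives the theorem. Since $x$ and $y$ are free from the outset, one never has to move a solution from $B_t$ to $B^n_t$. That move is what requires regularity in the earlier proofs.

Doubling the variables is a classical way to estimate the error of schemes for conservation laws and Hamilton--Jacobi equations, see Kuznetsov \cite{Kuz} and Crandall and Lions \cite{CL}. The representation formulas and the embedding estimate used below are also known, and we credit them where they appear. Our contribution is the choice of $e(t)$ together with Lemma \ref{key}, which handles the terminal value and the generator at once. Apart from textbook stochastic calculus and uniqueness for \eqref{bsde}, everything needed for the theorem is proved here.

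Section \ref{sec:prelim} fixes the assumptions and writes \eqref{bsde} and \eqref{scheme} as integral equations. The theorem and its proof are in Section \ref{sec:main}. In Section \ref{sec:cont} we solve the integral equation belonging to \eqref{bsde}. Two elementary estimates are placed in the appendix.

\section{Preliminaries}\label{sec:prelim}

\begin{hypo}\label{hyp}
There are $\alpha\in(0,1]$, $p_0\ge0$ and $C_g,L_f>0$ such that $g:\R\to\R$ and $f:[0,T]\times\R^3\to\R$ satisfy, for all values of the arguments,
\begin{align}
|g(x)-g(x')|&\le C_g(1+|x|^{p_0}+|x'|^{p_0})|x-x'|^\alpha,\label{hg}\\
|f(t,x,y,z)-f(t',x',y',z')|&\le L_f\big(\sqrt{|t-t'|}+|x-x'|+|y-y'|+|z-z'|\big).\label{hf}
\end{align}
\end{hypo}

\noindent{\bf Notation:}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L_p(\PP)$, and $\|\cdot\|=\|\cdot\|_2$. On $\R^2$ we use $|(y,z)|=|y|+|z|$.
\item $\ut=h[t/h]$. For a function $F$ of $(t,x)$ we write $F(t)$ for $F(t,\cdot)$.
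\item $\Psi(x)=(1+|x|)^{p_0+1}$. Thus $\Psi(x+a)\le\Psi(x)\Psi(a)$.
\item $C$ may change from line to line and depends only on $T$, $\alpha$, $p_0$, $C_g$, $|g(0)|$, $L_f$ and $K_f=\sup_t|f(t,0,0,0)|$. A constant $C_p$ may also depend on $p$.
\end{itemize}
Assumption \ref{hyp} is in force throughout, and $n$ is so large that $h\le1$ and $hL_f<1$. Equation \eqref{bsde} has a unique square integrable solution \cite{PP}. Statements about $Z_t$ at a fixed time refer, as in \cite{GLL}, to the version with continuous paths on $[0,T)$. Proposition \ref{cont} provides this version, and it is unique up to indistinguishability.

\subsection{Representations for \texorpdfstring{$(Y,Z)$ and $(Y^n,Z^n)$}{the two solutions}}

For $r\in(0,T]$ and $\rho\in\{t_0,\dots,t_n\}$ define the centred weights $N_r=B_r/r$ and $N^n_\rho=B^n_\rho/\rho$, with $N^n_0=0$. Set
\begin{align*}
P_r\varphi(x)&=\E\varphi(x+B_r), & Q_r\varphi(x)&=\E[\varphi(x+B_r)N_r], & S_r\varphi&=(P_r\varphi,Q_r\varphi),\\
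P^n_\rho\varphi(x)&=\E\varphi(x+B^n_\rho), & Q^n_\rho\varphi(x)&=\E[\varphi(x+B^n_\rho)N^n_\rho], & S^n_\rho\varphi&=(P^n_\rho\varphi,Q^n_\rho\varphi).
\end{align*}
We have $\|N_r\|=r^{-1/2}$ and $Q_rg(x)=\E[(g(x+B_r)-g(x))N_r]$. The Cauchy--Schwarz inequality and \eqref{hg} therefore give
\begin{equation}\label{size}
|S_r\varphi|\le Cr^{-1/2}\Psi\ \text{ if }|\varphi|\le\Psi,\qquad |P_rg|\le C\Psi,\qquad |Q_rg|\le Cr^{\frac{\alpha-1}2}\Psi .
\end{equation}

The following formula goes back to Ma and Zhang \cite{MZ} and Zhang \cite{Zhang}. In the Brownian case it comes from a plain contraction argument, which we give in Section \ref{sec:cont}.

\begin{prop}\label{cont}
There is a continuous function $U=(u,v):[0,T)\times\R\to\R^2$ such that $(Y_t,Z_t)=U(t,B_t)$ and, with $F(t,x)=f(t,x,U(t,x))$,
\begin{equation}\label{mild}
U(t)=S_{T-t}\,g+\int_t^T S_{s-t}F(s)\,ds,\qquad 0\le t<T.
\end{equation}
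Moreover $|U(t)|+|F(t)|\le C(T-t)^{\frac{\alpha-1}2}\Psi$.
\end{prop}

Its discrete counterpart combines \cite[Proposition 5.1]{BDM} and \cite[Lemma 2.2]{GLL}.

\begin{lemma}\label{disc}
The scheme \eqref{scheme} has a unique solution. It is of the form $(Y^n_t,Z^n_t)=U^n(t,B^n_t)$ for $t<T$, where $U^n=(u^n,v^n)$ satisfies $U^n(t)=U^n(\ut)$ and $|U^n(t)|\le c_n\Psi$ for some finite $c_n$. With $F^n(t,x)=f(\ut+h,x,U^n(t,x))$,
\begin{equation}\label{mildn}
U^n(t)=S^n_{T-\ut}\,g+\int_t^T S^n_{\us-\ut}F^n(s)\,ds+(t-\ut)\,(F^n(t),0),\qquad 0\le t<T.
\end{equation}
\end{lemma}

\begin{proof}
Starting from $u^n(T)=g$, define backwards
\begin{equation}\label{rec}
v^n(t_k)=Q^n_hu^n(t_{k+1}),\qquad u^n(t_k)=P^n_hu^n(t_{k+1})+hf\big(t_{k+1},\cdot,u^n(t_k),v^n(t_k)\big).
\end{equation}
As $hL_f<1$, the second equation has exactly one solution, and the bound by $c_n\Psi$ follows by induction. For $\ep=\pm1$ every function satisfies $\varphi(x+\sqrt h\,\ep)=P^n_h\varphi(x)+\sqrt h\,\ep\,Q^n_h\varphi(x)$. By backward induction, \eqref{scheme} is thus equivalent to $(Y^n_{t_k},Z^n_{t_k})=U^n(t_k,B^n_{t_k})$ for all $k<n$.

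Iterating \eqref{rec} gives the first component of
\[
U^n(t_k)=S^n_{T-t_k}\,g+h\sum_{m=k}^{n-1}S^n_{t_m-t_k}F^n(t_m).
\]
The expectation $\E[\varphi(x+B^n_{t_{j+1}})\ep_i]$ is the same for all $i\le j+1$, and averaging over $i$ shows that $Q^n_hP^n_{t_j}=Q^n_{t_{j+1}}$. Applying $Q^n_h$ to the formula for $u^n(t_{k+1})$ now gives the second component, because $Q^n_0=0$. Finally, write the sum as an integral over $[t_k,T]$ and split this integral at $t\in[t_k,t_{k+1})$.
\end{proof}

\section{Main result}\label{sec:main}

From now on $B^n$ is the walk obtained from $B$ by Skorohod embedding:
\begin{equation}\label{embed}
\tau_0=0,\qquad \tau_k=\inf\{t>\tau_{k-1}:|B_t-B_{\tau_{k-1}}|=\sqrt h\},\qquad B^n_t=B_{\tau_{[t/h]}}.
\end{equation}

\begin{thm}[{\cite[Theorem 3.1]{GLL}}]\label{main}
Under Assumption \ref{hyp} and with $B^n$ given by \eqref{embed}, for all sufficiently large $n$, all $k=0,\dots,n-1$ and all $t\in[t_k,t_{k+1})$,
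\begin{align*}
\E|Y_t-Y^n_t|^2&\le Ch^{\frac\alpha2},\\
\E|Z_t-Z^n_t|^2&\le C\frac{h^{\frac\alpha2}}{T-t_k}+C\frac{h^{\frac\alpha2}}{(T-t)^{1-\frac\alpha2}}\ind_{t\ne t_k}.
\end{align*}
\end{thm}

\begin{proof}
{\bf Step 1: The weight.} Let $\delta=h^{1/4}$ and
\[
\omega(x,y)=(1+|x|+|y|)^{p_0+1}\Big(1+\frac{|x-y|}\delta\Big)^\alpha .
\]
Both factors are submultiplicative, so
\begin{equation}\label{submult}
\omega(x+a,y+b)\le\omega(x,y)\,\omega(a,b).
\end{equation}
If $r\in[0,T]$ and $\rho\in\{t_0,\dots,t_n\}$ satisfy $|r-\rho|\le h$, then for every $p\ge1$
\begin{equation}\label{coupling}
\|B_r-B^n_\rho\|_p\le C_p\delta\qquad\text{and}\qquad\|\omega(B_r,B^n_\rho)\|_p\le C_p .
\end{equation}
The first bound is Lemma \ref{skorohod}. The second follows from it by H\"older's inequality, since $|B^n_\rho|\le|B_r|+|B_r-B^n_\rho|$.

For two functions on $\R$, both with values in $\R$ or both in $\R^2$, put
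\[
D(\varphi,\psi)=\sup_{x,y\in\R}\frac{|\varphi(x)-\psi(y)|}{\omega(x,y)},\qquad\text{and let}\qquad e(t)=D(U(t),U^n(t)).
\]
Note that $D(\varphi,\varphi)$ is in general not zero. We have $(1+|x|+|y|)^{p_0+1}|x-y|^\alpha\le\delta^\alpha\omega(x,y)$, and in particular $|x-y|\le\delta^\alpha\omega(x,y)$. Also $\sqrt h\le\delta^\alpha$. Hence \eqref{hg} and \eqref{hf} yield
\begin{equation}\label{data}
D(g,g)\le C\delta^\alpha,\qquad D(F(t),F^n(t))\le C(\delta^\alpha+e(t)).
\end{equation}
Comparing $F^n(t,y)$ with $F(t,x)$, which is bounded in Proposition \ref{cont}, we also get for all $x,y$
\begin{equation}\label{rest}
|F^n(t,y)|\le C\big((T-t)^{-1/2}+e(t)\big)\,\omega(x,y).
\end{equation}

\medskip\noindent{\bf Step 2: Stability of $D$ under averaging.}

\begin{lemma}\label{key}
Let $r\in(0,T]$ and $\rho\in\{t_0,\dots,t_n\}$ with $|r-\rho|\le h$. For Borel functions $\varphi,\psi:\R\to\R$ with $D(\varphi,\psi)<\infty$,
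\[
D(P_r\varphi,P^n_\rho\psi)\le C\,D(\varphi,\psi),\qquad D(S_r\varphi,S^n_\rho\psi)\le\frac C{\sqrt r}\,D(\varphi,\psi).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{key}]
Fix $x,y$ and put $A=D(\varphi,\psi)\,\omega(x,y)$. By \eqref{submult},
\begin{equation}\label{shift}
|\varphi(x+a)-\psi(y+b)|\le A\,\omega(a,b)\qquad\text{for all }a,b\in\R.
\end{equation}
Taking $(a,b)=(B_r,B^n_\rho)$ and using \eqref{coupling} proves the first inequality. For the second it remains to treat $Q$. Both weights are centred, so
\[
Q_r\varphi(x)-Q^n_\rho\psi(y)=\E\big[(\varphi(x+B_r)-\psi(y+B^n_\rho))N^n_\rho\big]+\E\big[(\varphi(x+B_r)-\psi(y))(N_r-N^n_\rho)\big].
\]
(A similar splitting is used for the terminal value in \cite{GLL}. Centring by $\psi(y)$ is what allows us to dispense with any regularity of $\varphi$.) Apply \eqref{shift} to both terms. From \eqref{coupling} and $\|\omega(B_r,0)\|\le C(1+\sqrt r/\delta)$ we obtain
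\begin{equation}\label{Qdiff}
|Q_r\varphi(x)-Q^n_\rho\psi(y)|\le CA\Big(\|N^n_\rho\|+\|N_r-N^n_\rho\|+\frac{\sqrt r}\delta\|N_r-N^n_\rho\|\Big).
\end{equation}
Either $\rho=0$ and $N^n_\rho=0$, or $\rho\ge\max(h,r/2)$ and $\|N^n_\rho\|=\rho^{-1/2}$. So the first two terms in the bracket are at most $C/\sqrt r$. In both cases
\[
r(N_r-N^n_\rho)=B_r-B^n_\rho+(\rho-r)N^n_\rho ,
\]
and the right-hand side has norm at most $C\delta+\sqrt h\le C\delta$. Thus the third term in \eqref{Qdiff} is at most $C/\sqrt r$ as well.
\end{proof}

\medskip\noindent{\bf Step 3: The bound on $e$.} For $\lambda\ge1$ let $\theta_\lambda(t)=e^{\lambda(T-t)}/\sqrt{T-t}$ and $M=\sup_{t<T}e(t)/\theta_\lambda(t)$. The growth bounds in Proposition \ref{cont} and Lemma \ref{disc} show that $M<\infty$. By \eqref{data},
\[
D(F(s),F^n(s))\le C(\delta^\alpha+M)\theta_\lambda(s).
\]
Subtract \eqref{mildn}, evaluated at $y$, from \eqref{mild}, evaluated at $x$, and divide by $\omega(x,y)$. Lemma \ref{key} applies to the pairs $(r,\rho)=(T-t,T-\ut)$ and $(r,\rho)=(s-t,\us-\ut)$, while \eqref{rest} controls the last term of \eqref{mildn}. This gives
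\[
e(t)\le\frac{C\delta^\alpha}{\sqrt{T-t}}+C(\delta^\alpha+M)\int_t^T\frac{\theta_\lambda(s)}{\sqrt{s-t}}\,ds+Ch(1+M)\theta_\lambda(t).
\]
By Lemma \ref{beta} and $h\le\delta^\alpha$, it follows that
\[
M\le C\delta^\alpha+C(\lambda^{-1/4}+h)M,
\]
with $C$ independent of $\lambda$ and $n$. Fix $\lambda$ with $C\lambda^{-1/4}\le\frac14$, and let $n$ be so large that $Ch\le\frac14$. Then $M\le2C\delta^\alpha$, and so
\begin{equation}\label{ebound}
e(t)\le\frac{C\delta^\alpha}{\sqrt{T-t}} .
\end{equation}

The singularity disappears in the first component. Indeed, \eqref{rest} and \eqref{ebound} at time $\ut$ give $h|F^n(t,y)|\le C\sqrt h\,\omega(x,y)$, because $F^n(t)=F^n(\ut)$ and $T-\ut\ge h$. Subtract the first components of \eqref{mild} and \eqref{mildn}, and use the first inequality of Lemma \ref{key} together with \eqref{data} and \eqref{ebound}. We find
\begin{equation}\label{ubound}
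D(u(t),u^n(t))\le C\delta^\alpha+\int_t^T\frac{C\delta^\alpha}{\sqrt{T-s}}\,ds+C\sqrt h\le C\delta^\alpha .
\end{equation}

\medskip\noindent{\bf Step 4: Conclusion.} At the point $(x,y)=(B_t,B^n_t)$, the estimates \eqref{ubound} and \eqref{ebound} read
\begin{equation}\label{pathwise}
|Y_t-Y^n_t|+\sqrt{T-t}\,|Z_t-Z^n_t|\le C\delta^\alpha\,\omega(B_t,B^n_t).
\end{equation}
Since $\delta^{2\alpha}=h^{\alpha/2}$, \eqref{coupling} gives the assertion for $Y$ and the bound $\E|Z_t-Z^n_t|^2\le Ch^{\alpha/2}/(T-t)$. For $t\le t_{n-1}$ we have $T-t\ge(T-t_k)/2$, which proves the assertion for $Z$ at these times.

For $t_{n-1}<t<T$ we bound $Z_t$ and $Z^n_t$ separately. Proposition \ref{cont} gives $\|Z_t\|\le C(T-t)^{(\alpha-1)/2}$. By \eqref{rec} and \eqref{hg},
\[
|Z^n_t|=\frac{|g(B^n_t+\sqrt h)-g(B^n_t-\sqrt h)|}{2\sqrt h}\le Ch^{\frac{\alpha-1}2}\Psi(B^n_t),
\]
and $\|\Psi(B^n_t)\|\le C$ by \eqref{coupling}. As $T-t<h$ and $\alpha\le1$, we conclude that
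\[
\E|Z_t-Z^n_t|^2\le C(T-t)^{\alpha-1}\le C\frac{h^{\frac\alpha2}}{(T-t)^{1-\frac\alpha2}}.\qedhere
\]
\end{proof}

\begin{rem}
By \eqref{pathwise} and \eqref{coupling}, the same rates hold in every $L_p$ with $p<\infty$.
\end{rem}

\begin{rem}
The derivation of \eqref{pathwise} uses only $\sqrt h\le\delta\le1$ and the validity of \eqref{coupling} for one pair $(r,\rho)$ at a time. The coupling may even depend on the pair. By Rio's theorem \cite[Theorem 2.1]{Rio}, recalled in \cite[Section 3]{BGGL}, $B^n_\rho$ can be coupled with a standard normal variable $G$ so that $\|B^n_\rho-\sqrt\rho\,G\|_p\le C_p\sqrt h$ for all $p\ge1$. Replacing $B_r$ by $\sqrt r\,G$, we get \eqref{coupling} with $\delta=\sqrt h$. The same proof then gives, for the Wasserstein distances between the laws,
\[
W_p(Y_t,Y^n_t)+\sqrt{T-t}\;W_p(Z_t,Z^n_t)\le C_ph^{\frac\alpha2}
\]
under Assumption \ref{hyp}. This is the order found in \cite{BGGL} for globally H\"older $g$.
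\end{rem}

\section{The integral equation associated with the BSDE}\label{sec:cont}

\begin{proof}[Proof of Proposition \ref{cont}]
{\bf Step 1: Solving \eqref{mild}.} For $\lambda\ge1$ consider the Banach space of continuous functions $U:[0,T)\times\R\to\R^2$ with finite norm
\[
[U]=\sup_{t,x}\frac{|U(t,x)|}{\theta_\lambda(t)\Psi(x)},\qquad\theta_\lambda(t)=\frac{e^{\lambda(T-t)}}{\sqrt{T-t}} .
\]
Let $\Phi U$ be the right-hand side of \eqref{mild}, with $F(t,x)=f(t,x,U(t,x))$. By \eqref{hf} we have $|F(t)|\le C(1+[U])\theta_\lambda(t)\Psi$. The function $\Phi U$ is continuous by dominated convergence, as one sees after writing $B_r$ as $\sqrt r\,B_1$ in law and substituting $s=t+a(T-t)$, $0<a<1$. From \eqref{size}, \eqref{hf} and Lemma \ref{beta} we get
\[
[\Phi U]\le C+C\lambda^{-1/4}[U],\qquad[\Phi U-\Phi U']\le C\lambda^{-1/4}[U-U'].
\]
Fix $\lambda$ with $C\lambda^{-1/4}\le\frac12$. Then $\Phi$ has a fixed point $U$ with $[U]\le2C$, and therefore $|F(s)|\le C\Psi/\sqrt{T-s}$. By \eqref{size} and Lemma \ref{beta}, the integral in \eqref{mild} is bounded by $C\Psi$. Using \eqref{size} once more for $S_{T-t}\,g$, we obtain $|u(t)|\le C\Psi$ and $|v(t)|\le C(T-t)^{(\alpha-1)/2}\Psi$. The stated bound for $F$ follows from \eqref{hf}.

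\medskip\noindent{\bf Step 2: Identification with $(Y,Z)$.} Let $\varphi$ be continuous and of polynomial growth, and let $0\le t<s\le T$. For $r<s$, the function $(r,x)\mapsto P_{s-r}\varphi(x)$ is a smooth solution of the backward heat equation, and its space derivative is $Q_{s-r}\varphi(x)$. It\^o's formula gives
\[
\varphi(B_s)=P_{s-t}\varphi(B_t)+\int_t^sQ_{s-r}\varphi(B_r)\,dB_r .
\]
The first term on the right is the conditional expectation of $\varphi(B_s)$ at time $t$, so the stochastic integral has $L_2$-norm at most $\|\varphi(B_s)\|$.

Apply this identity to $g$ at time $T$ and to $F(s)$ at time $s$, and integrate the latter over $s\in(t,T)$. The stochastic Fubini theorem \cite[Theorem 4.33]{DPZ} allows us to exchange the two integrals provided the $L_2$-norms of the stochastic integrals are integrable in $s$. This holds because $\int_t^T\|F(s,B_s)\|\,ds<\infty$. In view of \eqref{mild}, the result is
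\[
g(B_T)+\int_t^TF(s,B_s)\,ds=u(t,B_t)+\int_t^Tv(r,B_r)\,dB_r .
\]
Hence $U(t,B_t)$ solves \eqref{bsde}. The bounds of Step 1 give $\E\sup_{t<T}|u(t,B_t)|^2<\infty$ and $\E\int_0^T|v(t,B_t)|^2dt<\infty$. By uniqueness, $U(t,B_t)$ is a version of $(Y_t,Z_t)$.
\end{proof}

\appendix
\section{Technical results and estimates}

The first lemma is the usual error bound for the embedding, see \cite{Walsh} and \cite[Lemma A.1]{GLL}.

\begin{lemma}\label{skorohod}
If $r\in[0,T]$, $0\le j\le n$ and $|r-t_j|\le h$, then $\|B_r-B_{\tau_j}\|_p\le C_ph^{1/4}$ for all $p\ge1$.
\end{lemma}

\begin{proof}
We may assume $p\ge4$. By scaling and the strong Markov property, $\tau_j-t_j=h\sum_{i=1}^j(\sigma_i-1)$, where the $\sigma_i$ are independent copies of the exit time of a Brownian motion from $(-1,1)$. This exit time has mean $1$ and moments of all orders. The Marcinkiewicz--Zygmund inequality thus gives
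\[
\|\tau_j-r\|_{p/2}\le h+C_ph\sqrt j\le C_p\sqrt h .
\]
Now $B_r-B_{\tau_j}=\int_0^\infty(\ind_{[0,r]}-\ind_{[0,\tau_j]})\,dB$ is the terminal value of a martingale with total quadratic variation $|\tau_j-r|$. By the Burkholder--Davis--Gundy inequality, $\|B_r-B_{\tau_j}\|_p\le C_p\|\tau_j-r\|_{p/2}^{1/2}$.
\end{proof}

\begin{lemma}\label{beta}
For $0\le t<T$, $\lambda>0$ and $\theta_\lambda(t)=e^{\lambda(T-t)}/\sqrt{T-t}$,
\[
\int_t^T\frac{ds}{\sqrt{(T-s)(s-t)}}=\pi,\qquad\int_t^T\frac{\theta_\lambda(s)}{\sqrt{s-t}}\,ds\le C\lambda^{-1/4}\theta_\lambda(t).
\]
\end{lemma}

\begin{proof}
Substitute $s=t+a(T-t)$. The first integral becomes $\int_0^1(a(1-a))^{-1/2}da=\pi$. Since $e^{-\lambda(s-t)}\le(\lambda(s-t))^{-1/4}$, the second is at most
\[
\theta_\lambda(t)\Big(\frac{T-t}\lambda\Big)^{1/4}\int_0^1a^{-3/4}(1-a)^{-1/2}\,da.\qedhere
\]
\end{proof}

\end{document}
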